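\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\var}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\F}{{\rm F}}
\newcommand{\Flift}{{\rm F}^p_{\rm lift}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
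\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{$\Gamma$-convergence of free discontinuity problems for manifold-valued maps on arbitrary Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of Ambrosio--Tortorelli-type functionals on $W^{1,p}$ maps from a bounded Lipschitz domain to a closed manifold, for every $p\in[1,\infty]$ and for volume terms with linear or power growth. No topological assumption is made on the domain or on the target. For $p\ge2$ the surface term is the least jump energy of an equivariant lifting, and it can change at every integer $p$. This extends theorems of Bellettini, Marziani and Scala for circle-valued maps on simply connected domains. We give conditions under which minimal liftings exist, and show that in general they do not. We also determine the relaxed area functional.
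\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q20, 46E35, 58E20.

\section{Introduction}

Let $n\ge2$, let $\Om\subset\R^n$ be a bounded connected open set with Lipschitz boundary, and let $N\subset\R^\ell$ be a smooth compact connected manifold without boundary. For $u\colon\Om\to N$, $v\colon\Om\to[0,1]$ and $\var>0$ we study
\begin{equation}\label{eq:F}
\F_\var(u,v):=\int_\Om\Big(\psi(v)f(|\nabla u|)+\var|\nabla v|^2+\frac{W(v)}{\var}\Big)\dx .
\end{equation}
The model case is $\psi(v)=v^2$, $W(v)=(1-v)^2/4$. If $u$ is unconstrained, the limit as $\var\to0^+$ is a local free discontinuity functional; see \cite{AT90,AT92} for $f(t)=t^2$ and \cite{ABS,AF} for $f$ with linear growth. Bellettini, Marziani and Scala discovered that a constraint can destroy locality. They took $N=\Sone$, $\Om$ simply connected and $u\in W^{1,2}(\Om;\Sone)$, and proved in \cite[Theorem 3.1]{BMS26} that in the linear regime the $\Gamma$-limit is
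\[
\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)+m_g[u],
\]
where $g$ is the cost in \eqref{eq:g} below and
\begin{equation}\label{eq:mg}
m_g[u]:=\inf\Big\{\int_{S_\phi}g(|\phi^+-\phi^-|)\dd\Hn\colon \phi\in GBV(\Om),\ e^{i\phi}=u\Big\}.
\end{equation}
They also proved that this infimum is attained. The quadratic case is treated in \cite{BMS25}, where it is shown in addition that the limit is local when $u$ ranges over $W^{1,1}(\Om;\Sone)$.

Both the domain and the target matter in these results. On an annulus the map $u=x/|x|$ is smooth, so the limit has no surface term at $u$, although $m_g[u]>0$. As for the target, the recovery sequences are built by applying the scalar theory to $\phi$, which uses the linear structure of the covering $\R\to\Sone$.

\topic{General domains and targets.}
Our main result, Theorem \ref{thm:main}, removes both restrictions. It covers linear growth, all powers $f(t)=t^q$, and all Sobolev classes $W^{1,p}(\Om;N)$. For $p\ge2$, the term $m_g[u]$ is replaced by
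\[
\inf_\rho\ \inf_\varphi\ \int_{S_\varphi}g\big(d(\varphi^+,\varphi^-)\big)\dd\Hn .
\]
Here $\rho$ ranges over the homomorphisms $\pi_1(\Om)\to\pi_1(N)$ that can be realised by continuous maps on $\lfloor p\rfloor$-dimensional polyhedra in $\Om$; for $p=2$ this is no restriction. The map $\varphi$ is a $\rho$-equivariant lifting of $u$ to the universal coverings, and $d$ is the geodesic distance. For $p<2$ the limit is local. Thus the two limits found in \cite{BMS25} are the first two terms of a sequence indexed by $\lfloor p\rfloor$, and any two consecutive terms can differ (Example \ref{ex:RP}).

\topic{Minimal liftings.}
The infimum is attained if $\pi_1(N)$ is abelian or finite, or if $\pi_1(\Om)$ is finite. In particular the whole of \cite[Theorem 3.1]{BMS26} extends to circle-valued maps on every domain, and to every target on simply connected domains. Existence does not extend to the general case: it fails for a map from a thickened torus to the Heisenberg nilmanifold (Theorem \ref{thm:min}). The example needs $g$ to be eventually constant, as it is for the classical Ambrosio--Tortorelli functional and for some functionals with linear growth. We do not know whether existence can fail when $g$ is strictly increasing.

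\topic{Connections with the relaxed area.}
In \cite[Theorem 7.1]{BMS26} the relaxed area of $\Sone$-valued maps is expressed through liftings when $\Om$ is simply connected, and other domains are left open. Theorem \ref{thm:area} gives such a formula for all $\Om$ and $N$. Descriptions by Cartesian currents are known for the circle \cite{GMS} and, for the total variation, for targets with commutative fundamental group \cite{GM}; see also \cite{BrM}. Relaxation from $W^{1,1}$, which is local, is studied in \cite{ACL,BM}.

\topic{Methods and related work.}
Canevari and Orlandi \cite{CO} proved that $BV$ liftings exist for every closed target. Optimal liftings for tori and for double coverings appear in \cite{CL,CDS}, and a phase-field model with a local limit on $O(d)/\mathcal G$-valued partitions is analysed in \cite{CCGM}.

Our lower bound starts from the compactness of liftings up to piecewise constant translations, an idea of \cite{BMS25,BMS26} (compare \cite{Fri}). The new difficulty is that the homomorphisms $\rho_k$ induced by a sequence $(u_k)$ may diverge, and a limit lifting may not exist. We therefore keep $\rho_k$ and construct $\rho_k$-liftings of the \emph{limit} map, all of which jump on one fixed set. The upper bound rests on a gluing lemma, which joins local liftings across the faces of a grid and confines all higher topology to a set of codimension two. Several tools are borrowed: the definition of metric-valued $BV$ maps from \cite{Amb}, good cubes and homogeneous extension from \cite{Bet}, the role of skeleta from \cite{Whi,HL}, and averaging over translated grids from \cite{Cha}.

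\topic{Content of the paper.}
Section \ref{sec:prel} fixes the notation and Section \ref{sec:main} contains the main statements. Section \ref{sec:comp} deals with the structure and compactness of liftings, and Section \ref{sec:approx} with their approximation. Theorem \ref{thm:main} is proved in Section \ref{sec:gamma}. Minimal liftings are the subject of Section \ref{sec:min}, and the relaxed area that of Section \ref{sec:area}.

\section{Notation and preliminaries}\label{sec:prel}

Matrices carry the Euclidean norm, and $C$ denotes a constant that may change from line to line. Patching the inward directions of the local graphs of $\partial\Om$, one obtains $V\in C_c^\infty(\R^n;\R^n)$ such that the diffeomorphisms
\begin{equation}\label{eq:push}
\Phi_t:={\rm id}+tV\quad\text{satisfy}\quad\Phi_t(\overline\Om)\subset\Om\quad\text{for small }t>0 .
\end{equation}

\subsection{$BV$ functions and Caccioppoli partitions}

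We follow the notation of \cite{AFP}. Thus $\nabla u$, $D^cu$, $S_u$ and $u^\pm$ are the approximate gradient, the Cantor part, the jump set and the traces of $u$, and $\partial^*E$ is the reduced boundary of $E$ in $\Om$. A Caccioppoli partition is an at most countable partition $\{E_i\}$ of $\Om$ with $\sum_i\Hn(\partial^*E_i)<\infty$. We use three facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} At $\Hn$-a.e.\ point, either one $E_i$ has density $1$, or two of them blow up to complementary half-spaces \cite[Theorem 4.17]{AFP}.
\item\label{C2} A sequence of Caccioppoli partitions with bounded total perimeter, each ordered by decreasing volume, has a subsequence converging in measure, set by set, to a Caccioppoli partition \cite[Theorem 4.19]{AFP}.
\item\label{C3} If disjoint sets of locally finite perimeter have their reduced boundaries in a set $\Sigma$, up to null sets, then their total perimeter is at most $2\Hn(\Sigma)$. Indeed, at most two of them have density $1/2$ at a given point.
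\end{enumerate}

\subsection{The unconstrained functionals}

Throughout, $\psi\colon[0,1]\to[0,1]$ is nondecreasing and lower semicontinuous, vanishes exactly at $0$, and satisfies $\psi(1)=1$. The function $W\colon[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $1$. For $f\colon[0,\infty)\to[0,\infty)$ we assume one of the following:
\begin{itemize}
\item[(L)] $f$ is convex and nondecreasing, and $f(t)/t\to1$ as $t\to\infty$;
\item[(P)] $f(t)=t^q$ for some $q\in(1,\infty)$.
\end{itemize}
Put $c_W(t):=2\int_t^1\sqrt{W(s)}\dd s$ and $g_\infty:=2c_W(0)$. In case (L) let $f^\infty:=1$ and
\begin{equation}\label{eq:g}
g(z):=\min_{0\le t\le1}\{\psi(t)z+2c_W(t)\}.
\end{equation}
In case (P) let $f^\infty:=+\infty$, with $\infty\cdot0=0$, and let $g(0):=0$ and $g(z):=g_\infty$ for $z>0$. Set $g(\infty):=g_\infty$. In both cases $g$ is nondecreasing, and it is positive and continuous on $(0,\infty]$. In case (L), $g(z)\le z$ and $f$ is $1$-Lipschitz.

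From \cite{ABS,AF} we need only the following lower bound; see also \cite[Theorem 2.2]{BMS26}.

\begin{theorem}[\textbf{Alicandro--Braides--Shah, Alicandro--Focardi}]\label{thm:AF}
Assume {\rm(L)}. Let $B$ be a ball and $\var_k\to0^+$. Let $w_k\in W^{1,2}(B;\R^m)$ and $v_k\in W^{1,2}(B;[0,1])$ converge in $L^1$ to a bounded map $w$ and to $1$. If the lower limit of the energies $\F_{\var_k}(w_k,v_k)$, computed on $B$, is finite, then $w\in BV(B;\R^m)$ and this lower limit is at least
\[
\int_Bf(|\nabla w|)\dx+|D^cw|(B)+\int_{S_w}g(|w^+-w^-|)\dd\Hn .
\]
\end{theorem}

\begin{cor}[\textbf{Local lower bound}]\label{cor:local}
Assume {\rm(L)} or {\rm(P)}. Let $u_k\in W^{1,1}(\Om;N)$, let $v_k\in W^{1,2}(\Om;[0,1])$ tend to $1$ in $L^1$, and let the integrands of $\F_{\var_k}(u_k,v_k)$ converge weakly$^*$ to a finite measure $\mu$, where $\var_k\to0^+$. Let $U\subset\Om$ be open and let $w_k\in W^{1,1}_{\rm loc}(U;\R^m)$ be uniformly bounded, with $|\nabla w_k|\le|\nabla u_k|$ and $w_k\to w$ in measure. Then $w\in BV_{\rm loc}(U;\R^m)$ and
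\[
\mu\ge f(|\nabla w|)\Ln+f^\infty|D^cw|+g(|w^+-w^-|)\Hn\res S_w\qquad\text{in }U.
\]
\end{cor}

\begin{proof}
Assume (L). Since $f$ is Lipschitz, Theorem \ref{thm:AF} extends to $w_k\in W^{1,1}$ by density. Hence, for every ball $B\Subset U$, the right-hand side evaluated on $B$ is at most $\mu(\overline B)$. The Vitali--Besicovitch covering theorem gives the inequality between measures.

Assume (P), and let $f_h(t):=\int_0^t\min\{f',h\}\le f(t)$. Apply case (L) with $f_h/h$, $W/h^2$ and $\var_k/h$ in place of $f$, $W$ and $\var_k$, and multiply by $h$. This gives the inequality with $f_h$, $h$ and $\min_t\{h\psi(t)z+2c_W(t)\}$ in place of $f$, $f^\infty$ and $g(z)$. Now let $h\to\infty$.
\end{proof}

We call $Y\subset\R^n$ \emph{compact rectifiable} if it is a finite union of Lipschitz images of compact subsets of $\R^{n-1}$.

\begin{lemma}[\textbf{Profiles}]\label{lem:profile}
Let $Y$ be compact rectifiable, $t\in[0,1]$ and $\eta>0$. There are Lipschitz functions $v_\var\colon\R^n\to[0,1]$, equal to $t$ near $Y$ and to $1$ outside an $O(\var)$-neighbourhood of $Y$, such that
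\[
\limsup_{\var\to0^+}\int\Big(\var|\nabla v_\var|^2+\frac{W(v_\var)}\var\Big)\dx\le2c_W(t)\Hn(Y)+\eta .
\]
\end{lemma}

\begin{proof}
Let $V_\delta$ equal $t$ on $[0,\delta]$, then solve $V_\delta'=\sqrt{W(V_\delta)+\delta}$ until it reaches $1$, and equal $1$ afterwards. Then $\int_0^\infty(|V_\delta'|^2+W(V_\delta))\le c_W(t)+o(1)$ as $\delta\to0$. By \cite[3.2.39]{Fed}, $|\{\dist(\cdot,Y)<s\}|=2s\Hn(Y)+o(s)$. Hence the image of $\var^{-1}\Ln$ under $\dist(\cdot,Y)/\var$ converges locally weakly to $2\Hn(Y)\dd s$. Take $v_\var:=V_\delta(\dist(\cdot,Y)/\var)$ with $\delta$ small.
\end{proof}

\subsection{Liftings of $N$-valued maps}

Fix $p\in[1,\infty]$ and put
\[
j:=\min\{\lfloor p\rfloor,n\}.
\]
If $j\ge2$, let $\pi\colon X\to N$ be the universal Riemannian covering. If $j=1$, let $X:=N$ and $\pi:={\rm id}$. Let $G$ be the group of deck transformations of $\pi$, and let $d$ and $d_N$ be the geodesic distances on $X$ and $N$. Fix $r_0>0$ such that every ball of radius $4r_0$ in $X$ is strongly convex and is mapped isometrically onto a ball of $N$. Distinct points of a fibre are then at distance at least $8r_0$. The nearest point projection $\Pi$ onto $N$ is smooth near $N$, and $D\Pi(y)$ has operator norm at most $1+C\dist(y,N)$.

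Let $\tOm$ be the universal covering of $\Om$, with deck group $H\cong\pi_1(\Om)$. We identify functions and measures on $\Om$ with $H$-invariant ones on $\tOm$.

\begin{definition}[\textbf{Equivariant liftings}]\label{def:lift}
Let $\rho\in\Hom(H,G)$. A \emph{$\rho$-lifting} of $u\colon\Om\to N$ is a measurable map $\varphi\colon\tOm\to X$ with $\pi\circ\varphi=u$ and $\varphi\circ\alpha=\rho(\alpha)\varphi$ a.e., for all $\alpha\in H$. If $u\in BV(\Om;N)$, we call $\varphi$ \emph{admissible} when
\begin{itemize}
\item $\zeta\circ\varphi\in BV_{\rm loc}(\tOm)$ for every compactly supported Lipschitz function $\zeta\colon X\to\R$;
\item through $\Hn$-a.e.\ point there is a hyperplane on the two sides of which $\varphi$ has approximate limits $\varphi^\pm\in X$.
\end{itemize}
We then set $[\varphi]:=d(\varphi^+,\varphi^-)$ and $S_\varphi:=\{[\varphi]>0\}$. Both are $H$-invariant and are regarded as objects on $\Om$. Finally,
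\[
J_g(\varphi):=\int_{S_\varphi}g([\varphi])\dd\Hn,\qquad
\lambda_\varphi:=|\nabla u|\Ln+|D^cu|+[\varphi]\Hn\res S_\varphi .
\]
\end{definition}

The set $S_\varphi$ is countably $\Hn$-rectifiable, being covered by the jump sets of countably many functions $\zeta\circ\varphi$. Also $[\varphi]\ge d_N(u^+,u^-)\ge|u^+-u^-|$.

Equivariant maps are the \emph{sections} of the flat bundle $X_\rho:=(\tOm\times X)/H$ over $\Om$. Over a simply connected set, the choice of a sheet of $\tOm$ turns sections into maps with values in $X$. A change of sheet acts by an isometry in $G$, so we make this identification freely.

\begin{definition}[\textbf{Realisable homomorphisms}]
We denote by $\mathcal R_j$ the set of $\rho\in\Hom(H,G)$ such that $X_\rho$ has a continuous section over every compact polyhedron $Y\subset\Om$ with $\dim Y\le j$.
\end{definition}

The trivial homomorphism always belongs to $\mathcal R_j$. By obstruction theory \cite{Ste}, $\mathcal R_j=\Hom(H,G)$ if $j\le2$, or if $X$ is contractible. By \eqref{eq:push}, $\mathcal R_n$ consists of the homomorphisms induced by continuous maps $\Om\to N$.

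We say that a measure $\lambda$ \emph{dominates} $\varphi$ if $|D(\zeta\circ\varphi)|\le\lambda$ for every compactly supported $1$-Lipschitz $\zeta$. It is useful to note that
\begin{equation}\label{eq:sup}
d(\xi',\xi'')=\sup_\zeta|\zeta(\xi')-\zeta(\xi'')|,
\end{equation}
where $\zeta$ ranges over the countable family $(R-d(\cdot,\xi))^+$, with $R\in\mathbb N$ and $\xi$ in a countable dense subset of $X$. A \emph{Sobolev lifting} of $u\in W^{1,1}$ is a lifting dominated by a multiple of $|\nabla u|\Ln$. By \eqref{eq:sup} it is absolutely continuous on a.e.\ line, so it is dominated by $|\nabla u|\Ln$ itself. By uniqueness of path lifting, two Sobolev liftings on a connected open set differ by an element of $G$.

\begin{theorem}[\textbf{Bethuel--Chiron} \cite{BC}]\label{thm:BC}
If $B$ is a ball and $u\in W^{1,2}(B;N)$, then $u=\pi\circ\varphi$ for some $\varphi\in W^{1,2}(B;X)$.
\end{theorem}

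\section{Statement of the main results}\label{sec:main}

On $L^1(\Om;N)\times L^1(\Om)$ define
\[
\F^p_\var(u,v):=\begin{cases}\F_\var(u,v)&\text{if }u\in W^{1,p}(\Om;N),\ v\in W^{1,2}(\Om;[0,1]),\\+\infty&\text{otherwise.}\end{cases}
\]
For $u\in BV(\Om;N)$ let
\begin{equation}\label{eq:m}
m_{g,j}[u]:=\inf\{J_g(\varphi)\colon\rho\in\mathcal R_j,\ \varphi\text{ an admissible $\rho$-lifting of }u\}.
\end{equation}
For $p<2$ the only lifting is $u$, so $m_{g,1}[u]=\int_{S_u}g(d_N(u^+,u^-))\dd\Hn$.

\begin{theorem}[\textbf{$\Gamma$-convergence of $\F^p_\var$}]\label{thm:main}
Let $\Om$ be any bounded connected Lipschitz domain, $N$ any closed connected manifold, and $p\in[1,\infty]$. Assume {\rm(L)} or {\rm(P)}. As $\var\to0^+$, the functionals $\F^p_\var$ $\Gamma$-converge in $L^1$ to
\[
\Flift(u,v):=\begin{cases}\displaystyle\int_\Om f(|\nabla u|)\dx+f^\infty|D^cu|(\Om)+m_{g,j}[u]&\text{if }u\in BV(\Om;N),\ v=1,\\+\infty&\text{otherwise,}\end{cases}
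\]
and sequences with bounded energy are relatively compact in $L^1$. For $p\ge n$ the same holds with $C^\infty(\overline\Om;N)$ in place of $W^{1,p}(\Om;N)$.
\end{theorem}

\begin{theorem}[\textbf{Existence and non-existence of minimal liftings}]\label{thm:min}\
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\Flift(u,1)<\infty$. The infimum in \eqref{eq:m} is attained if $\pi_1(N)$ is abelian or finite, or if $\pi_1(\Om)$ is finite.
\item Suppose that $g$ is constant on some half-line. There are a smooth domain $\Om\subset\R^3$, a closed $3$-manifold $N$ and a map $u$ such that, for every $p\ge2$, $\Flift(u,1)<\infty$ and the infimum in \eqref{eq:m} is not attained.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) always holds in case (P). In case (L) it holds, for instance, if $\psi(t)=t$ and $W(s)=(1-s)^2$, since then $g(z)=2$ for $z\ge4$.

\begin{cor}[\textbf{Circle-valued maps}]\label{cor:circle}
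Let $N=\Sone$, $p\ge2$ and $\Flift(u,1)<\infty$. Then, with $m_g$ as in \eqref{eq:mg},
\[
m_{g,j}[u]=\min\{m_g[u\overline w]\colon w\in C^\infty(\overline\Om;\Sone)\},
\]
and $m_g[u\overline w]$ depends only on $u$ and the homotopy class of $w$.
\end{cor}

If $\Om$ is simply connected we may take $w\equiv1$, and $p=2$ gives back \cite[Theorem 3.1]{BMS26} and \cite[Theorem 1.2]{BMS25}.

\section{Structure and compactness of liftings}\label{sec:comp}

\subsection{Frames and labellings}

Choose $\xi_1,\dots,\xi_L\in X$ such that the balls $B(\pi(\xi_l),r_0)$ cover $N$, and let $s_l$ be the inverse of the restriction of $\pi$ to $B(\xi_l,4r_0)$. Cut $\Om$ by a fine cubical grid into sets $P_1,\dots,P_A$. Since $\partial\Om$ is Lipschitz, we can arrange that $\Om\cap\overline{P_a}$ lies in a simply connected open set $U_a\subset\Om$, and that any two intersecting sets $U_a,U_b$ lie in a common simply connected open subset of $\Om$. Fix a sheet $\widetilde U_a\subset\tOm$ over each $U_a$. The set
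\[
H_0:=\{\alpha\in H\colon\widetilde U_a\cap\alpha\widetilde U_b\ne\emptyset\text{ for some }a,b\}
\]
is then finite, and it generates $H$ because $\tOm$ is connected.

A \emph{frame} for $u\in BV(\Om;N)$ is a Caccioppoli partition $\{E_i\}$ into sets of positive measure, together with indices $a(i)$ and $l(i)$ such that
\[
E_i\subset P_{a(i)},\qquad d_N(u,\pi(\xi_{l(i)}))\le2r_0\ \text{ on }E_i .
\]
By the coarea formula, every $u$ has a finite frame. Given a frame, let $I$ be the set of pairs $\iota=(\alpha,i)$ with $\alpha\in H$. Let $E_\iota$ be the copy of $E_i$ in $\alpha\widetilde U_{a(i)}$, and put $s_\iota:=s_{l(i)}$. The group $H$ acts on $I$, and the sets $E_\iota$ form locally a Caccioppoli partition of $\tOm$.

A \emph{$\rho$-labelling} is a map $c\colon I\to G$ with $c(\alpha\iota)=\rho(\alpha)c(\iota)$; its values $c(1,i)$ can be chosen freely. It defines a $\rho$-lifting of $u$ by
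\[
\varphi_c:=c(\iota)\,s_\iota(u)\quad\text{on }E_\iota .
\]
By \ref{C1}, at $\Hn$-a.e.\ point there are indices $\iota^\pm$, possibly equal, such that $E_{\iota^\pm}$ fill the two sides of a hyperplane on which $u$ has limits $u^\pm$. Hence $\varphi_c$ has one-sided limits, and
\begin{equation}\label{eq:jump}
[\varphi_c]=d\big(s_{\iota^+}(u^+),\,c(\iota^+)^{-1}c(\iota^-)\,s_{\iota^-}(u^-)\big).
\end{equation}
In particular we have a bound independent of $\rho$ and $c$:
\begin{equation}\label{eq:dom}
g([\varphi_c])\le g_\infty\chi_{\bigcup_i\partial^*E_i}+g(d_N(u^+,u^-)).
\end{equation}

\begin{lemma}[\textbf{Structure of liftings}]\label{lem:structure}
Let $u\in BV(\Om;N)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every $\varphi_c$ is admissible. If the $c(1,i)$ take finitely many values, then $\lambda_{\varphi_c}(\Om)<\infty$.
\item Every admissible $\rho$-lifting $\varphi$ with $J_g(\varphi)<\infty$ equals $\varphi_c$ for some frame and labelling.
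\item The infimum in \eqref{eq:m} is unchanged if we also require $\lambda_\varphi(\Om)<\infty$.
\item Every admissible lifting $\varphi$ is dominated by $C\lambda_\varphi$, where $C$ depends only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We have $\zeta\circ\varphi_c=\sum_\iota\chi_{E_\iota}\zeta_\iota(u)$, where the functions $\zeta_\iota\colon\R^\ell\to\R$ are uniformly bounded and uniformly Lipschitz. The variation of the $\iota$-th term is at most $C|Du|\res E^1_\iota+C\Hn\res\partial^*E_\iota$, where $E_\iota^1$ is the set of density points \cite[Theorem 3.84]{AFP}. These measures are locally summable, so $\varphi_c$ is admissible. In \eqref{eq:jump} we may choose the point of $\tOm$ so that $\iota^+=(1,i)$ and $\iota^-=(\alpha,i')$ with $\alpha\in H_0$. If the $c(1,i)$ take finitely many values, it follows that $[\varphi_c]$ is bounded. Outside $\bigcup_i\partial^*E_i$ it equals $d_N(u^+,u^-)$, so it is integrable.

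(ii). Take a finite frame $\{F_i\}$, read $\varphi$ on $\widetilde U_{a(i)}$, and let $F_{i,\gamma}:=\{x\in F_i\colon\varphi=\gamma s_{l(i)}(u)\}$ for $\gamma\in G$. Then $\chi_{F_{i,\gamma}}=\chi_{F_i}\,\zeta\circ\varphi$, where $\zeta$ is a cut-off equal to $1$ on $\overline B(\gamma\xi_{l(i)},2r_0)$ and supported in $B(\gamma\xi_{l(i)},4r_0)$. So $F_{i,\gamma}$ has locally finite perimeter. Up to a null set, $\partial^*F_{i,\gamma}\subset\partial^*F_i\cup\{[\varphi]\ge4r_0\}$, and the last set has measure at most $J_g(\varphi)/g(4r_0)$. By \ref{C3}, the sets $F_{i,\gamma}$ of positive measure form a frame. Give $F_{i,\gamma}$ the label $\gamma$.

(iii). Let $\varphi=\varphi_c$ have finite energy. Define $c_M$ by keeping $c(1,i)$ for $i\le M$ and replacing it by $1$ for $i>M$. By \eqref{eq:jump}, at a.e.\ point $[\varphi_{c_M}]=[\varphi_c]$ for large $M$. The right-hand side of \eqref{eq:dom} is integrable, since $g(d_N(u^+,u^-))\le g([\varphi])$. Hence $J_g(\varphi_{c_M})\to J_g(\varphi)$, and (i) applies to $c_M$.

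(iv). The jump of $\zeta\circ\varphi$ is at most $[\varphi]$. Let $B\subset X$ be a ball of radius $r_0$, and let $\widehat\zeta$ be a $C$-Lipschitz extension to $\R^\ell$ of $\zeta\circ(\pi|_B)^{-1}$. On the Borel set where $\varphi$ has an approximate limit in $B$, the approximate limits of $\zeta\circ\varphi$ and $\widehat\zeta\circ u$ agree. By locality \cite[Proposition 3.92, Remark 3.93]{AFP}, so do the diffuse parts of their derivatives, which are therefore bounded by $C(|\nabla u|\Ln+|D^cu|)$. Countably many such sets cover the complement of $S_\varphi$ up to an $\Hn$-null set, and diffuse parts vanish on sets that are $\sigma$-finite for $\Hn$.
\end{proof}

\subsection{Averages and liftings of Sobolev maps}

Let $\beta_r$ be a standard mollifier supported in $\overline B_r$, and write $u_r:=u*\beta_r$.

\begin{lemma}[\textbf{Averages}]\label{lem:average}
Let $\varphi$ be a $\rho$-lifting of $u$, dominated by a finite measure $\lambda$. There are $C,\delta_0>0$, depending only on $n$ and $N$, with the following properties.
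\begin{enumerate}[label={\rm(\roman*)}]
\item For every ball $B\subset\Om$ of radius $r$ there is $\xi_B\in X$ with $\fint_Bd(\varphi,\xi_B)\le Cr^{1-n}\lambda(B)$.
\item On the open set $O_r:=\{x\colon\overline B_r(x)\subset\Om,\ \lambda(\overline B_r(x))<\delta_0r^{n-1}\}$, the map $\Pi\circ u_r$ is defined and has a smooth $\rho$-lifting $\varphi_r$, with
\[
\dist(u_r(x),N)+\fint_{B_r(x)}d(\varphi(y),\varphi_r(x))\dd y\le Cr^{1-n}\lambda(B_r(x)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A scalar $w\in BV(B)$ satisfies $|w(y)-\fint_Bw|\le C\int_B|x-y|^{1-n}\dd|Dw|(x)$ for a.e.\ $y$. Applying this to the functions $\zeta\circ\varphi$ with $\zeta$ as in \eqref{eq:sup}, we get for a.e.\ $y,y'\in B$
\[
d(\varphi(y),\varphi(y'))\le C\int_B\big(|x-y|^{1-n}+|x-y'|^{1-n}\big)\dd\lambda(x).
\]
Averaging in $y$ and $y'$ gives (i), with $\xi_B=\varphi(y')$ for a suitable $y'$.

For (ii), let $B=B_r(x)$ and $\delta=r^{1-n}\lambda(B)$. By (i), $|u_r(x)-\pi(\xi_B)|\le C\delta$. If $\delta_0$ is small, $\Pi(u_r(x))$ is defined and has a preimage $\varphi_r(x)$ within $C\delta$ of $\xi_B$. The mean distance from $\varphi$ to $\varphi_r(x)$ on $B$ is then at most $C\delta<r_0$. No other point of the same fibre has mean distance less than $2r_0$. This characterisation is equivariant and stable under small changes of $x$. Hence $\varphi_r$ is a continuous section, and thus a smooth one.
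\end{proof}

\begin{lemma}\label{lem:sobolev}
Every $u\in W^{1,p}(\Om;N)$ has a Sobolev $\rho$-lifting for some $\rho\in\mathcal R_j$.
\end{lemma}

\begin{proof}
This is trivial for $j=1$, so let $j\ge2$. By Theorem \ref{thm:BC}, Sobolev liftings exist on balls, and they are unique up to $G$. Their germs thus form a covering space of $\Om$, which has a section over $\tOm$. This is a Sobolev lifting $\varphi\colon\tOm\to X$. By uniqueness, $\varphi\circ\alpha=\rho(\alpha)\varphi$ for a homomorphism $\rho$.

Let $Y\subset\Om$ be a compact polyhedron with $\dim Y\le j$, and take $h>0$ with $Y+B_{2h}\subset\Om$. We claim that $Y+b\subset O_r$ for some $r>0$ and $b\in B_h$, where $\lambda=|\nabla u|\Ln$. Cover $Y$ by at most $C_Yr^{-j}$ balls $B_r(y_m)$ with $y_m\in Y$. By H\"older's inequality, it suffices that
\begin{equation}\label{eq:small}
\int_{B_{2r}(y_m+b)}|\nabla u|^j\dx<2c_0r^{n-j}\quad\text{for all }m,
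\end{equation}
with $c_0=c_0(n,N)>0$. Write $|\nabla u|^j=f_1+f_2$, with $f_1$ bounded, $f_2\ge0$ and $\|f_2\|_{L^1}$ small. For small $r$, $f_1$ contributes less than $c_0r^{n-j}$. By Fubini's theorem and Chebyshev's inequality, for each $m$ the set of $b$ for which $f_2$ contributes more than $c_0r^{n-j}$ has measure at most $Cr^j\|f_2\|_{L^1}$. The union over $m$ has measure at most $CC_Y\|f_2\|_{L^1}<|B_h|$, so \eqref{eq:small} holds for some $b$.

Thus $\varphi_r$ is a continuous section over $Y+b$. Transporting it along the segments $[y+b,y]$ gives a section over $Y$.
\end{proof}

\subsection{Compactness}

\begin{theorem}[\textbf{Compactness}]\label{thm:compact}
Let $\var_k\to0^+$ and $\sup_k\F^p_{\var_k}(u_k,v_k)<\infty$, and let $\varphi_k$ be a Sobolev $\rho_k$-lifting of $u_k$. Along a subsequence, $v_k\to1$ and $u_k\to u\in BV(\Om;N)$ in $L^1$, and there are a frame for $u$ and $\rho_k$-labellings $c_k$ such that:
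\begin{enumerate}[label={\rm(\roman*)}]
\item $c_k(\iota)^{-1}\varphi_k\to s_\iota(u)$ in measure on $E_\iota$, for every $\iota\in I$;
\item for all $\iota,\kappa\in I$, the sequence $c_k(\iota)^{-1}c_k(\kappa)$ either is eventually constant or eventually leaves every finite subset of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\int W(v_k)\to0$, we have $v_k\to1$. Let $\chi\colon[0,1]\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Then $\chi\le C\psi$, $|\chi'|\le C\sqrt W$ and $t\le C(1+f(t))$, so
\begin{equation}\label{eq:bound}
\int_\Om\big(\chi(v_k)|\nabla u_k|+|\nabla\chi(v_k)|\big)\dx\le C .
\end{equation}
Hence $\chi(v_k)u_k$ is bounded in $W^{1,1}$, and a subsequence of $u_k$ converges to some $u\in BV(\Om;N)$.

Read $\varphi_k$ on $\widetilde U_a$ and define, on $U_a$,
\[
w_k^{a,l,\gamma}:=\chi(v_k)\big(2r_0-d(\varphi_k,\gamma\xi_l)\big)^+,\qquad\gamma\in G.
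\]
For fixed $a$ and $l$ the balls $B(\gamma\xi_l,2r_0)$ are disjoint, so \eqref{eq:bound} gives $\sum_{a,l,\gamma}\int_{U_a}|\nabla w_k^{a,l,\gamma}|\le C$. By the coarea formula there is $t_k\in(0,r_0)$ such that the perimeters in $U_a$ of the sets $Y_k^{a,l,\gamma}:=\{w_k^{a,l,\gamma}>t_k\}$ have sum at most $C$. Consider the partition of $\Om$ formed by the sets
\[
P_a\cap Y_k^{a,l,\gamma}\setminus\bigcup_{l'<l}\bigcup_{\gamma'\in G}Y_k^{a,l',\gamma'}
\]
and by the remainder $Z_k$. We have $Z_k\subset\{v_k<2/3\}$, so $|Z_k|\to0$. By \ref{C3} the total perimeter is bounded.

Order these sets by decreasing volume and call them $E_{k,i}$. By \ref{C2} we may assume that $E_{k,i}\to E_i$, where $\{E_i\}$ is a Caccioppoli partition; we discard its null sets. After a diagonal extraction, for each $i$ and all large $k$, the set $E_{k,i}$ has indices $(a(i),l(i),\gamma_{k,i})$ with $a(i)$ and $l(i)$ independent of $k$. Put $c_k(1,i):=\gamma_{k,i}$ for these $k$, and $c_k(1,i):=1$ otherwise. On $E_{k,i}$ we have $\gamma_{k,i}^{-1}\varphi_k=s_{l(i)}(u_k)\in B(\xi_{l(i)},2r_0)$. Hence $\{E_i\}$ is a frame for $u$ and (i) holds for $\iota=(1,i)$, and so for all $\iota$ by equivariance. Since $I$ and $G$ are countable, a further diagonal extraction gives (ii).
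\end{proof}

By (ii) and \eqref{eq:jump}, the limit
\begin{equation}\label{eq:theta}
\theta:=\lim_{k\to\infty}[\varphi_{c_k}]\in[0,\infty]
\end{equation}
exists $\Hn$-a.e., and the sequence is eventually constant wherever $\theta<\infty$. The function $\theta$ vanishes outside $\Sigma:=S_u\cup\bigcup_i\partial^*E_i$. Note that the $\varphi_{c_k}$ are liftings of $u$, not of $u_k$.

\section{Approximation of liftings}\label{sec:approx}

\subsection{A gluing lemma}

Consider a grid of closed cubes of side $r$, and a finite family $\mathcal Q$ of its cubes contained in $\Om$. Let $D$ be the union of those cubes of the dual grid all of whose vertices are centres of cubes of $\mathcal Q$. In the applications we fix open sets $\Om'\Subset\Om''\Subset\Om$ and let $\mathcal Q$ consist of the cubes meeting $\Om''$. For small $r$, the set $D$ then contains a fixed neighbourhood of $\overline{\Om'}$.

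\begin{lemma}[\textbf{Gluing}]\label{lem:glue}
Let $\rho\in\mathcal R_j$. For each $Q\in\mathcal Q$ let $z_Q$ be a Lipschitz section of $X_\rho$ over $Q$. For each common $(n-1)$-face $S=Q\cap Q'$ let $h_S(\cdot,s)$, $s\in[0,1]$, be a Lipschitz homotopy of sections from $z_Q|_S$ to $z_{Q'}|_S$. Then there are $w_\tau\in W^{1,p}({\rm int}\,D;N)$ which converge in $L^1$, as $\tau\to0^+$, to the map equal to $\pi\circ z_Q$ on each $Q$, and which satisfy the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item In case {\rm(L)}, for every $\omega\in C(\overline\Om;[0,1])$,
\[
\limsup_{\tau\to0^+}\int_D\omega f(|\nabla w_\tau|)\dx\le\sum_Q\int_Q\omega f(|\nabla z_Q|)\dx+\sum_S\int_S\int_0^1|\partial_sh_S|\dd s\dd\Hn .
\]
\item In case {\rm(P)}, if an open set $U$ contains all $(n-2)$-faces and all faces $S$ for which $h_S$ depends on $s$, then
\[
\limsup_{\tau\to0^+}\int_{D\setminus U}|\nabla w_\tau|^q\dx\le\sum_Q\int_Q|\nabla z_Q|^q\dx .
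\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the cubes are $Q_m=m+[-\frac12,\frac12]^n$ with $m\in\Z^n$. Split $\R$ into the intervals $L_k:=[k-\frac14,k+\frac14]$ and $T_k:=(k+\frac14,k+\frac34)$, $k\in\Z$. Let $A_i$ be the set of $x\in D$ having at most $i$ coordinates in $\bigcup_kT_k$. It is a compact polyhedron containing the $i$-skeleton $D^i$ of $D$.

\step{Step 1: A section over $A_1$.}
Let $b\colon\R^n\to\R^n$ act on each coordinate by mapping $L_k$ affinely onto $[k-\frac12,k+\frac12]$ and $T_k$ to the point $k+\frac12$. If $x_i\in L_{m_i}$ for all $i$, put $z(x):=z_{Q_m}(b(x))$. If $x_i\in T_{m_i}$ for one index $i$ and $x_{i'}\in L_{m_{i'}}$ for the others, put
\[
z(x):=h_S\big(b(x),\,2(x_i-m_i)-\tfrac12\big),\qquad S=Q_m\cap Q_{m+e_i},
\]
with $h_S$ running from $z_{Q_m}$ to $z_{Q_{m+e_i}}$. In both cases the value is transported to the fibre over $x$ along the segment $[b(x),x]$. This defines a Lipschitz section over $A_1$.

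\step{Step 2: Extension to $A_j$.}
We claim that $\pi\circ z$ has a Lipschitz extension $\overline w\colon A_j\to N$. We may assume $j\ge2$, so that $X$ is simply connected. Let $\Theta$ act on each coordinate by collapsing $L_k$ to $k$ and stretching $\overline{T_k}$ onto $[k,k+1]$. Then $\Theta(A_i)\subset D^i$, and the linear homotopy from the identity to $\Theta$ preserves each $A_i$. So $A_i$ deformation retracts onto $D^i$.

Since $\rho\in\mathcal R_j$, there is a continuous section over $D^j$, and hence a continuous section $z'$ over $A_j$. As $A_1$ has the homotopy type of a graph and the fibre is simply connected, $z'|_{A_1}$ is homotopic to $z$. By the homotopy extension property, $\pi\circ z$ extends continuously to $A_j$. To obtain a Lipschitz extension, approximate the continuous one uniformly by a smooth $\R^\ell$-valued map. Interpolate between this map and an $\R^\ell$-valued Lipschitz extension of $\pi\circ z$ in a thin neighbourhood of $A_1$, and compose with $\Pi$.

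\step{Step 3: Extension to $D$.}
If $j=n$, then $A_j=D$ and we put $w:=\overline w$. Otherwise let $\sigma_i(x):=\min\{1,4\dist(x_i,\frac12+\Z)\}$, and let $\sigma(x)$ be the $(j+1)$-th smallest of $\sigma_1(x),\dots,\sigma_n(x)$. Then $A_j=D\cap\{\sigma=1\}$. On the unit cube of $D$ with centre $y$ define
\[
P(x)_i:=y_i+\frac{x_i-y_i}{\max\{\sigma_i(x),\sigma(x)\}}\qquad\text{where }\sigma(x)>0 .
\]
We have $P(x)_i=x_i$ when $\sigma_i=1$, and $P(x)_i\notin\bigcup_kT_k$ when $\sigma_i\ge\sigma$. Hence $P$ is a locally Lipschitz retraction of $D\cap\{\sigma>0\}$ onto $A_j$, and $|\nabla P|\le C/\sigma$. On $D$, the function $\sigma$ is comparable to the distance from a finite union of planes of codimension $j+1\ge2$. Since $p<j+1$, it follows that $w:=\overline w\circ P\in W^{1,p}({\rm int}\,D;N)$.

\step{Step 4: Squeezing.}
For $0<\tau<\frac14$ let $\Lambda_\tau$ act on each coordinate by mapping $[k-\frac12+\tau,k+\frac12-\tau]$ affinely onto $L_k$ and $[k+\frac12-\tau,k+\frac12+\tau]$ affinely onto $\overline{T_k}$. It is a bi-Lipschitz map of $D$ onto itself. Put $w_\tau:=w\circ\Lambda_\tau$, $D_0:=\Lambda_\tau^{-1}(A_0)$ and $D_i:=\Lambda_\tau^{-1}(A_i\setminus A_{i-1})$.

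On $D_0\cap Q$, the map $w_\tau$ is $\pi\circ z_Q$ composed with a dilation of ratio $(1-2\tau)^{-1}$. This gives the $L^1$ convergence and the first sum in (i) and (ii).

The set $D_1$ consists of slabs of width $2\tau$ around the faces $S$. There the tangential derivatives of $w_\tau$ are bounded, and the normal derivative has length $(2\tau)^{-1}|\partial_sh_S|$. In case (L), $f(t)\le f(0)+t$, so $D_1$ contributes at most the second sum in (i), up to $O(\tau)$. In case (P), each slab either lies in $U$ for small $\tau$ or contributes $O(\tau)$.

On $D_i$ with $i\ge2$ we have $|\nabla\Lambda_\tau|\le C/\tau$ and $\det\nabla\Lambda_\tau\ge C^{-1}\tau^{-i}$. Hence $\int_{D_i}(1+|\nabla w_\tau|)=O(\tau^{i-1})$, which completes (i). Finally $D_i\subset U$ for small $\tau$, which completes (ii).
\end{proof}

\subsection{Linear growth}

Assume (L). For an admissible lifting $\varphi$ of $u$ put
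\[
\mathcal E_\varphi:=f(|\nabla u|)\Ln+|D^cu|+[\varphi]\Hn\res S_\varphi .
\]
For $\omega\in C(\overline\Om;[0,1])$, let $\mathcal A_\omega$ be the $L^1$-lower semicontinuous envelope of the functional $w\mapsto\int_\Om\omega f(|\nabla w|)\dx$ defined on $W^{1,p}(\Om;N)$.

\begin{prop}\label{prop:L}
If $\rho\in\mathcal R_j$ and $\varphi$ is an admissible $\rho$-lifting of $u$ with $\lambda_\varphi(\Om)<\infty$, then $\mathcal A_\omega(u)\le\int_\Om\omega\dd\mathcal E_\varphi$.
\end{prop}

\begin{proof}
\textit{Step 1: An estimate with a loss on the jump set.} We prove that
\begin{equation}\label{eq:rough}
\mathcal A_\omega(u)\le\int_\Om\omega\dd\mathcal E_\varphi+C\int_{S_\varphi}[\varphi]\dd\Hn,\qquad C=C(n,N).
\end{equation}
Let $\lambda:=C\lambda_\varphi$ dominate $\varphi$. Fix $\Om'\Subset\Om''\Subset\Om$ and a small $\delta\in(0,\delta_0)$, and take a grid of small side $r$. For $Q\in\mathcal Q$ let $B_Q$ be the concentric ball of radius $2nr$, and let $\xi_Q:=\xi_{B_Q}$ be given by Lemma \ref{lem:average}. Call $Q$ \emph{good} if $\lambda(B_Q)<\delta r^{n-1}$, and \emph{bad} otherwise. Good cubes lie in $O_r$. Put $z_Q:=\varphi_r$ on good cubes and $z_Q:\equiv\xi_Q$ on bad ones. By Lemma \ref{lem:average}, for $x\in Q$ and $Q'$ adjacent to $Q$,
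\begin{equation}\label{eq:osc}
d(z_Q(x),\xi_Q)\le Cr^{1-n}\lambda(B_Q),\qquad d(\xi_Q,\xi_{Q'})\le Cr^{1-n}\big(\lambda(B_Q)+\lambda(B_{Q'})\big).
\end{equation}
The balls $B_Q$ have bounded overlap, so $\sum_Q\int_Qd(z_Q,\varphi)\le Cr\lambda(\Om)$.

If $Q$ and $Q'$ are both good, let $h_S$ be independent of $s$. Otherwise let $h_S(x,\cdot)$ follow minimal geodesics from $z_Q(x)$ to $\xi_Q$, then to $\xi_{Q'}$, and then to $z_{Q'}(x)$, the middle one being independent of $x$. This is Lipschitz because $d(z_Q,\xi_Q)<r_0$ on every cube when $\delta$ is small. The ball of a good cube has less mass than that of a bad cube. Hence \eqref{eq:osc} gives
\[
\sum_S\int_S\int_0^1|\partial_sh_S|\le C\sum_{Q\text{ bad}}\lambda(B_Q)\le C\lambda(Z_r),\qquad Z_r:=\bigcup_{Q\text{ bad}}B_Q .
\]
A point $x$ that lies in $Z_r$ for a sequence $r\to0$ satisfies $\limsup_{t\to0}t^{1-n}\lambda(B_t(x))>0$. The set of points with this property is $\sigma$-finite for $\Hn$ \cite[Theorem 2.56]{AFP}, so it is not charged by $|\nabla u|\Ln+|D^cu|$. By Fatou's lemma,
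\[
\limsup_{r\to0}\lambda(Z_r)\le C\int_{S_\varphi}[\varphi]\dd\Hn .
\]

Since $f$ is convex, nondecreasing and $1$-Lipschitz, $f(0)\le f(|\nabla u_r|)\le\mathcal E_\varphi*\beta_r$. On good cubes $|\nabla z_Q|\le(1+C\delta)|\nabla u_r|$, and on bad ones $\nabla z_Q=0$. Therefore
\[
\limsup_{r\to0}\sum_Q\int_Q\omega f(|\nabla z_Q|)\dx\le\int_\Om\omega\dd\mathcal E_\varphi+C\delta\lambda(\Om).
\]
Apply Lemma \ref{lem:glue}, and let $\tau$, $r$ and $\delta$ tend to zero in this order. We obtain $w_k\in W^{1,p}(\Om';N)$ converging to $u$ in $L^1(\Om')$, such that $\limsup_k\int_{\Om'}\omega f(|\nabla w_k|)$ is at most the right-hand side of \eqref{eq:rough}. The same estimate with weight $1$ bounds $\limsup_k\int_{\Om'}|\nabla w_k|$ independently of $\Om'$.

Now take $\Om'=\Phi_t(\Om)$. The maps $w_k\circ\Phi_t$ show that $\mathcal A_\omega(u\circ\Phi_t)$ exceeds the right-hand side of \eqref{eq:rough} by at most $o(1)$ as $t\to0$. Since $u\circ\Phi_t\to u$ in $L^1$, \eqref{eq:rough} follows.

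\step{Step 2: Removal of the jumps.}
Let $\sigma:=[\varphi]\Hn\res S_\varphi$ and $\eta\in(0,1)$. For $x\in S_\varphi$, let $\varphi^x$ be the map equal to $\varphi^\pm(x)$ on the two sides of the tangent plane at $x$. The functions $d(\varphi,\xi)$ are locally $BV$ by Lemma \ref{lem:average}(i). Using their traces, for $\xi$ in a countable dense set, and the rectifiability of $S_\varphi$, we see that for $\sigma$-a.e.\ $x$
\[
r^{-n}\int_{B_r(x)}d(\varphi,\varphi^x)\dd y\to0,\qquad\frac{\sigma(B_r(x))}{|B_r^{n-1}|}\to[\varphi](x)>0 .
\]
Here $|B^{n-1}_r|$ is the measure of an $(n-1)$-dimensional disc of radius $r$. So there are arbitrarily small radii such that $B=B_r(x)$ satisfies $\mathcal E_\varphi(\partial B)=0$ and
\begin{equation}\label{eq:ball}
\int_{\partial B}d(\varphi,\varphi^x)\dd\Hn<\eta\,\sigma(B),\qquad[\varphi](x)\,|B_r^{n-1}|\le(1+\eta)\sigma(B).
\end{equation}
By the Vitali--Besicovitch theorem we can select finitely many such balls $B_i=B_{r_i}(x_i)$, with disjoint closures in $\Om$, such that $r_i\le\eta$, $\sum_i|B_i|\le\eta$ and $\sigma(\Om\setminus\bigcup_iB_i)\le\eta$.

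In $B_i$ replace $\varphi$ by the Lipschitz map that equals $\varphi^{x_i}$ outside a thin slab around the tangent plane, and crosses the slab along a minimal geodesic from $\varphi^-(x_i)$ to $\varphi^+(x_i)$. If the slabs are thin enough, the first inequality in \eqref{eq:ball} remains true for the new map. We obtain an admissible $\rho$-lifting $\varphi'$ of a map $u'$, with
\[
\|u'-u\|_{L^1}\le C\eta,\qquad\int_{S_{\varphi'}}[\varphi']\dd\Hn\le\eta+\eta\,\sigma(\Om).
\]
Moreover $\mathcal E_{\varphi'}(B_i)\le f(0)|B_i|+[\varphi](x_i)|B_{r_i}^{n-1}|\le(1+\eta)\mathcal E_\varphi(B_i)$, and $\mathcal E_{\varphi'}=\mathcal E_\varphi$ outside the closed balls. Since $\omega$ is uniformly continuous, \eqref{eq:rough} applied to $\varphi'$ gives $\mathcal A_\omega(u')\le\int\omega\dd\mathcal E_\varphi+o(1)$ as $\eta\to0$. We conclude by lower semicontinuity.
\end{proof}

\subsection{Power growth}

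\begin{prop}\label{prop:P}
Assume {\rm(P)}. Let $u\in SBV(\Om;N)$ with $\nabla u\in L^q$, let $\rho\in\mathcal R_j$, and let $\varphi$ be an admissible $\rho$-lifting of $u$ with $\Hn(S_\varphi)<\infty$. For every $\eta>0$ there is a compact rectifiable set $Y$, with $\Hn(Y)\le\Hn(S_\varphi)+\eta$, such that for every open $U\supset Y$ some $w\in W^{1,p}(\Om;N)$ satisfies
\[
\|w-u\|_{L^1}\le\eta,\qquad\int_{\Om\setminus U}|\nabla w|^q\dx\le\int_\Om|\nabla u|^q\dx+\eta .
\]
\end{prop}

\begin{proof}
Composing with $\Phi_t$ for small $t$, we see that it suffices to construct $w$ on a given $\Om'\Subset\Om$, with errors $C\eta$ in place of $\eta$.

Choose disjoint compact sets $K_1,\dots,K_M\subset S_\varphi$ whose union $K$ satisfies $\Hn(S_\varphi\setminus K)\le\eta$. We may require each $K_i$ to lie in a Lipschitz graph $\Sigma_i=\{x\cdot\nu_i=h_i(x')\}$, where $x'$ is the projection of $x$ onto $\nu_i^\perp$. Choose $\chi_i\in C^\infty_c(\Om;[0,1])$, equal to $1$ near $K_i$ and with disjoint supports, such that
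\[
\sum_i|\supp\chi_i|\le\eta,\qquad\sum_i\Hn(\Sigma_i\cap\supp\chi_i)\le\Hn(K)+\eta .
\]

\step{Step 1: Interpolation.}
Fix a small $\delta>0$, and consider the grid of side $r$ translated by $ry$, $y\in[0,1)^n$. By Lemma \ref{lem:structure}(iv), \eqref{eq:sup} and slicing \cite[Theorem 3.108]{AFP}, the following holds for a.e.\ $y$. On every edge $e=[x_1,x_2]$ in direction $e_i$ that does not meet $S_\varphi$,
\[
u(x_2)-u(x_1)=\int_e\partial_iu,\qquad d(\varphi(x_1),\varphi(x_2))\le C\int_e|\nabla u| .
\]
Call $Q\in\mathcal Q$ \emph{good} if each of its edges misses $S_\varphi$ and satisfies $\int_e|\nabla u|\le\delta$, and \emph{bad} otherwise. On a good cube the vertex values of $\varphi$ are within $C\delta$ of each other. Let $\widehat u$ be the multilinear interpolation of the vertex values of $u$, and let $z_Q$ be the lifting of $\Pi\circ\widehat u$ that is close to those of $\varphi$. Then $|\nabla z_Q|\le(1+C\delta)|\nabla\widehat u|$. On bad cubes let $z_Q$ be any constant. The sections on two adjacent good cubes agree on the common face, and there we take $h_S$ independent of $s$. On the other faces take any Lipschitz homotopy.

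Let $\mathcal B$ be the family of cubes having an edge that meets $S_\varphi\setminus K$ or satisfies $\int_e|\nabla u|>\delta$. The latter condition implies $\delta^{-q}r^{q-1}\int_e|\nabla u|^q>1$. Integrating over $y$, we obtain
\[
\int r^{n-1}\#\mathcal B\dd y\le C\Hn(S_\varphi\setminus K)+C\delta^{-q}r^{q-1}\int_\Om|\nabla u|^q\dx\le C\eta+o(1)\quad\text{as }r\to0 .
\]
On a good cube, $\widehat u$ is a convex combination of the vertex values, and $\partial_i\widehat u$ is a convex combination of the means of $\partial_iu$ over the edges in direction $e_i$. Extend $u$ and $\nabla u$ by zero. Jensen's inequality and Fubini's theorem give
\begin{multline*}
\int\sum_{Q\text{ good}}\int_Q\big(|\widehat u-u|+|\nabla\widehat u-\nabla u|^q\big)\dx\dd y\\
\le C\sup_{|b|\le\sqrt n\,r}\big(\|u(\cdot+b)-u\|_{L^1}+\|\nabla u(\cdot+b)-\nabla u\|_{L^q}^q\big)=o(1).
\end{multline*}
By Chebyshev's inequality we can choose $y=y(r)$ for which both integrands obey these bounds, up to a factor $3$.

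Bad cubes not in $\mathcal B$ lie in $K^r:=\{\dist(\cdot,K)\le\sqrt n\,r\}$, so the total volume of the bad cubes tends to zero. Let $Y_1$ be the union of all $(n-2)$-faces and of the boundaries of the cubes in $\mathcal B$. Taking first $\delta$ and then $r$ small, we have $\Hn(Y_1)\le C\eta$, and Lemma \ref{lem:glue} gives maps $w_\tau$ with
\begin{equation}\label{eq:wtau}
\limsup_{\tau\to0}\|w_\tau-u\|_{L^1(D)}\le\eta,\qquad\limsup_{\tau\to0}\int_{D\setminus U'}|\nabla w_\tau|^q\dx\le\int_\Om|\nabla u|^q\dx+\eta
\end{equation}
for every open set $U'\supset Y_1\cup K^r$.

\step{Step 2: Squeezing $K^r$ onto the graphs.}
Let $R:=\sqrt n(1+\max_i{\rm Lip}\,h_i)$ and ${\rm sat}(t):=\max\{-1,\min\{t,1\}\}$. For $0<s<r$ define
\[
\Psi_s(x):=x+Rr\sum_i\chi_i(x)\,{\rm sat}\Big(\frac{x\cdot\nu_i-h_i(x')}s\Big)\nu_i,\qquad\Psi^\pm(x):=x\pm Rr\sum_i\chi_i(x)\nu_i .
\]
Let $r$ be small. On $\supp\chi_i$, the map $\Psi_s$ moves points along lines parallel to $\nu_i$, with derivative at least $1/2$. Hence $\Psi_s$ is a bi-Lipschitz map of $\R^n$, equal to the identity outside the supports, and $\Psi_s(\Om')\subset{\rm int}\,D$. The maps $\Psi^\pm$ are diffeomorphisms with $\nabla\Psi^\pm={\rm Id}+O(r)$. Put
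\[
V_s:=\bigcup_i\{x\in\supp\chi_i\colon|x\cdot\nu_i-h_i(x')|\le s\}.
\]
Outside $V_s$, the map $\Psi_s$ coincides locally with $\Psi^+$ or $\Psi^-$. A point within $\sqrt n\,r$ of $K_i$ satisfies $|x\cdot\nu_i-h_i(x')|\le Rr$, and $\chi_i=1$ near $K_i$; thus $\Psi_s(V_s)\supset K^r$. Define
\[
Y:=\bigcup_i(\Sigma_i\cap\supp\chi_i)\cup(\Psi^+)^{-1}(Y_1)\cup(\Psi^-)^{-1}(Y_1).
\]
This set is compact rectifiable, it does not depend on $s$, and $\Hn(Y)\le\Hn(S_\varphi)+C\eta$. Given an open set $U\supset Y$, choose $s$ with $V_s\subset U$. Then $U':=\Psi_s(U)$ is open and contains $Y_1\cup K^r$. For $w:=w_\tau\circ\Psi_s$ we get
\[
\int_{\Om'\setminus U}|\nabla w|^q\le(1+O(r))\int_{D\setminus U'}|\nabla w_\tau|^q,\qquad\|w-u\|_{L^1(\Om')}\le\|w_\tau-u\|_{L^1(D)}+C\eta,
\]
where $O(r)$ is independent of $s$ and $\tau$. By \eqref{eq:wtau}, this $w$ has the required properties for small $\tau$.
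\end{proof}

\section{$\Gamma$-convergence of functionals on $N$-valued maps}\label{sec:gamma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compactness is part of Theorem \ref{thm:compact}, which also shows that the $\Gamma$-lower limit is infinite unless $u\in BV(\Om;N)$ and $v=1$.

\step{Step 1: Lower bound.}
Let $(u_k,v_k)\to(u,1)$ with bounded energy. After passing to a subsequence, the lower limit of the energies is a limit and the integrands converge weakly$^*$ to a finite measure $\mu$. Take $\rho_k\in\mathcal R_j$ and $\varphi_k$ from Lemma \ref{lem:sobolev}. Apply Theorem \ref{thm:compact}, and let $\theta$ and $\Sigma$ be as in \eqref{eq:theta}. We claim that
\begin{equation}\label{eq:mu}
\mu\ge f(|\nabla u|)\Ln+f^\infty|D^cu|+g(\theta)\Hn\res\Sigma .
\end{equation}
The three terms are mutually singular, so it suffices to bound each by $\mu$. For the first two, apply Corollary \ref{cor:local} with $w_k=u_k$. In case (P) this also shows that $\Hn(S_u)<\infty$.

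For the third term, fix $\iota\in I$, $\xi\in X$ and $R>0$, and consider on $\tOm$ the scalar functions
\[
w_k:=\min\{d(c_k(\iota)^{-1}\varphi_k,\xi),R\},\qquad\text{which satisfy }|\nabla w_k|\le|\nabla u_k| .
\]
By Theorem \ref{thm:compact}, they converge locally in measure to the function $w$ given on $E_\kappa$ by
\[
w=\lim_{k\to\infty}\min\{d(c_k(\iota)^{-1}c_k(\kappa)s_\kappa(u),\xi),R\}.
\]
On each $E_\kappa$ this is a continuous function of $u$, possibly the constant $R$. At a point where $\iota^+=\iota$, write $\xi^+:=s_\iota(u^+)$. By \eqref{eq:jump},
\[
w^+\le d(\xi^+,\xi),\qquad w^-\ge\min\{\theta,R\}-d(\xi^+,\xi).
\]
Apply Corollary \ref{cor:local} on a sheet over a ball in $\Om$. On the part of $\Sigma$ where $\iota^+=\iota$ in this sheet, we get
\[
\mu\ge g\big((\min\{\theta,R\}-2d(\xi^+,\xi))^+\big)\Hn .
\]
If $\mu\ge h_m\Hn\res\Sigma$ for countably many Borel functions $h_m$, then $\mu\ge(\sup_mh_m)\Hn\res\Sigma$. Let the ball range over a countable cover of $\Om$, $\iota$ over $I$, $\xi$ over a countable dense set, and $R$ over $\mathbb N$. The supremum is $g(\theta)$, which proves \eqref{eq:mu}.

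Finally, $g([\varphi_{c_k}])\to g(\theta)$ a.e.\ on $\Sigma$, and the right-hand side of \eqref{eq:dom} is integrable. Each $\varphi_{c_k}$ is an admissible $\rho_k$-lifting of $u$, with $\rho_k\in\mathcal R_j$. By dominated convergence,
\begin{equation}\label{eq:limJ}
\int_\Sigma g(\theta)\dd\Hn=\lim_{k\to\infty}J_g(\varphi_{c_k})\ge m_{g,j}[u].
\end{equation}
Thus $\lim_k\F_{\var_k}(u_k,v_k)\ge\mu(\Om)\ge\Flift(u,1)$.

\step{Step 2: Upper bound in case {\rm(L)}.}
By Lemma \ref{lem:structure}(iii), it suffices to bound the $\Gamma$-upper limit at $(u,1)$ by $\int f(|\nabla u|)+|D^cu|(\Om)+J_g(\varphi)$, where $\varphi$ is an admissible $\rho$-lifting with $\rho\in\mathcal R_j$ and $\lambda_\varphi(\Om)<\infty$. Fix $\eta>0$. Since $g$ is positive and continuous on $(0,\infty)$, there are disjoint compact rectifiable sets $K_1,\dots,K_M\subset S_\varphi$ and numbers $t_i\in[0,1]$ such that
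\[
\int_{S_\varphi\setminus\bigcup_iK_i}[\varphi]\dd\Hn\le\eta,\qquad\psi(t_i)[\varphi]+2c_W(t_i)\le(1+\eta)g([\varphi])\ \text{ on }K_i .
\]
Apply Lemma \ref{lem:profile} around each $K_i$. We obtain $v_\var\to1$, equal to $t_i$ near $K_i$, whose phase-field energy has upper limit at most $\sum_i2c_W(t_i)\Hn(K_i)+\eta$. For each small $\var$ choose a continuous $\omega_\var$ with $\psi(v_\var)\le\omega_\var\le1$ and $\omega_\var=\psi(t_i)$ on $K_i$. Proposition \ref{prop:L} gives $u_\var\in W^{1,p}(\Om;N)$ with $\|u_\var-u\|_{L^1}\le\var$ and
\begin{align*}
\int_\Om\psi(v_\var)f(|\nabla u_\var|)\dx&\le\int_\Om\omega_\var\dd\mathcal E_\varphi+\var\\
&\le\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)+\sum_i\psi(t_i)\int_{K_i}[\varphi]\dd\Hn+\eta+\var .
\end{align*}
Hence $\limsup_\var\F_\var(u_\var,v_\var)\le\int f(|\nabla u|)+|D^cu|(\Om)+(1+\eta)J_g(\varphi)+2\eta$, and $\eta$ is arbitrary.

\step{Step 3: Upper bound in case {\rm(P)}.}
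Let $\Flift(u,1)<\infty$, and let $\varphi$ be a competitor in \eqref{eq:m} with $J_g(\varphi)=g_\infty\Hn(S_\varphi)<\infty$. Given $\eta>0$, take $Y$ from Proposition \ref{prop:P}, and $v_\var$ from Lemma \ref{lem:profile} with $t=0$. Let $u_\var$ be the map given by Proposition \ref{prop:P} for a neighbourhood $U$ of $Y$ on which $v_\var=0$. Then $\|u_\var-u\|_{L^1}\le\eta$ and
\[
\limsup_{\var\to0^+}\F_\var(u_\var,v_\var)\le\int_\Om|\nabla u|^q\dx+J_g(\varphi)+C\eta .
\]
A diagonal argument in $\eta$ and $\varphi$ gives the upper bound.

If $p\ge n$, the maps $u_\var$ in Steps 2 and 3 are Lipschitz. Mollifying a Lipschitz extension and composing with $\Pi$, we approximate them by maps in $C^\infty(\overline\Om;N)$, strongly in every $W^{1,s}$ with $s<\infty$. This proves the last assertion.
\end{proof}

\section{On $g$-minimizing liftings}\label{sec:min}

\subsection{Existence}

Let $\rho_k$ and $c_k$ be as in Theorem \ref{thm:compact}, with $\rho_k\in\mathcal R_j$. Write $\iota\sim\kappa$ if $c_k(\iota)^{-1}c_k(\kappa)$ is eventually constant, and call its final value $c_\infty(\iota,\kappa)$. The equivalence relation $\sim$ and the function $c_\infty$ are $H$-invariant, and $c_\infty(\iota,\kappa)c_\infty(\kappa,\kappa')=c_\infty(\iota,\kappa')$.

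\begin{lemma}\label{lem:limit}
Suppose that $\sim$ has only one class, or that $G$ is abelian, or that $H$ is finite. Then there are $\rho\in\mathcal R_j$ and a $\rho$-labelling $c$ such that $[\varphi_c]=\theta$ wherever $\theta<\infty$.
\end{lemma}

\begin{proof}
Pick one class $\mathcal C$ from each $H$-orbit of classes, and an index $\iota_{\mathcal C}\in\mathcal C$. On the stabiliser $H_{\mathcal C}$ of $\mathcal C$ consider the homomorphism
\[
\rho_{\mathcal C}(\alpha):=c_\infty(\iota_{\mathcal C},\alpha\iota_{\mathcal C})=\lim_{k\to\infty}c_k(\iota_{\mathcal C})^{-1}\rho_k(\alpha)c_k(\iota_{\mathcal C}).
\]
We claim that for large $k$, the homomorphism $\rho:=\rho_k$ satisfies
\begin{equation}\label{eq:conj}
\rho(\alpha)=\gamma_{\mathcal C}\,\rho_{\mathcal C}(\alpha)\,\gamma_{\mathcal C}^{-1}\qquad\text{for all }\mathcal C\text{ and }\alpha\in H_{\mathcal C},
\end{equation}
with suitable $\gamma_{\mathcal C}\in G$.

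If there is one class, then $H_{\mathcal C}=H$ is finitely generated, and the claim is clear. If $G$ is abelian, the $\alpha$ for which $\rho_k(\alpha)$ is eventually constant form a subgroup containing $[H,H]$ and every $H_{\mathcal C}$. This subgroup is finitely generated modulo $[H,H]$, so for large $k$ the map $\rho_k$ agrees with its limit on all of it. If $H$ is finite, each $\rho_{\mathcal C}$ is conjugate to $\rho_k|_{H_{\mathcal C}}$ for all large $k$. Classes with the same stabiliser thus give conjugate homomorphisms, and there are only finitely many stabilisers. The claim follows in all cases.

Now define $c(\alpha\kappa):=\rho(\alpha)\gamma_{\mathcal C}\,c_\infty(\iota_{\mathcal C},\kappa)$ for $\kappa\in\mathcal C$ and $\alpha\in H$. For $\alpha\in H_{\mathcal C}$ we have $c_\infty(\iota_{\mathcal C},\alpha\kappa)=\rho_{\mathcal C}(\alpha)c_\infty(\iota_{\mathcal C},\kappa)$, so $c$ is well defined by \eqref{eq:conj}. It is a $\rho$-labelling, and $c(\iota)^{-1}c(\kappa)=c_\infty(\iota,\kappa)$ whenever $\iota\sim\kappa$. We conclude by \eqref{eq:jump}.
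\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}{\rm(i)}]
Apply Step 1 of Section \ref{sec:gamma} to a recovery sequence for $(u,1)$. Then \eqref{eq:mu} gives $\int_\Sigma g(\theta)\dd\Hn\le m_{g,j}[u]$. If $G$ is finite there is only one class, so Lemma \ref{lem:limit} applies in each of the stated cases. Since $g\le g(\infty)$, we get $J_g(\varphi_c)\le\int_\Sigma g(\theta)\dd\Hn\le m_{g,j}[u]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
Here $X=\R$ and $G=2\pi\Z$. The homomorphisms $\rho$ correspond to the homotopy classes of maps $w\in C^\infty(\overline\Om;\Sone)$, and all belong to $\mathcal R_j$. Let $\varphi_w$ be a smooth $\rho$-lifting of $w$. Then $\varphi\mapsto\phi:=\varphi-\varphi_w$ is a jump-preserving bijection between the $\rho$-liftings of $u$ and the functions $\phi\colon\Om\to\R$ with $e^{i\phi}=u\overline w$.

Among liftings of finite energy, the admissible ones are exactly those in $GBV$. Indeed, the truncations of any $\varphi_c$ are locally $BV$, as in Lemma \ref{lem:structure}(i). Conversely, a $GBV$ function has one-sided limits in $[-\infty,\infty]$ at $\Hn$-a.e.\ point \cite[Theorem 4.34]{AFP}, and the proof of Lemma \ref{lem:structure}(ii) applies to it. So the infimum of $J_g$ over admissible $\rho$-liftings is $m_g[u\overline w]$, and Theorem \ref{thm:min}(i) completes the proof.
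\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{thm:min}{\rm(ii)}]
Let $g=g_\infty$ on $[z_0,\infty)$, with $z_0>0$. Let $\Om\subset\R^3$ be a thin tubular neighbourhood of a smooth embedded torus, so that $H=\Z^2$. Let $N$ be the Heisenberg nilmanifold, with
\[
G=\langle\mathsf a,\mathsf b,\mathsf c\mid[\mathsf a,\mathsf b]=\mathsf c,\ \mathsf c\text{ central}\rangle .
\]
Its universal covering is contractible, so $\mathcal R_j=\Hom(H,G)$.

\step{Step 1: An unsolvable system.}
Let $\alpha_0:=(1,0)$ and $\gamma_0:=\mathsf a$. For $m\ge1$ let
\[
\alpha_m:=(3^m,1),\qquad\gamma_m:=\mathsf a^{3^m}\mathsf c^{e_m},\qquad e_m:=(3^m+1)/2 .
\]
Consider the conditions
\begin{equation}\label{eq:system}
\rho(\alpha_m)\text{ is conjugate to }\gamma_m .
\end{equation}
The conjugates of $\mathsf a^k\mathsf c^e$ are the elements $\mathsf a^k\mathsf c^{e'}$ with $e'\equiv e\pmod k$. Hence the homomorphism given by $\rho_M(1,0)=\mathsf a$ and $\rho_M(0,1)=\mathsf c^{e_M}$ satisfies \eqref{eq:system} for all $m\le M$.

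No homomorphism satisfies \eqref{eq:system} for all $m$. Indeed, the cases $m=0,1$ force $\rho(1,0)=\mathsf a\mathsf c^k$ and $\rho(0,1)=\mathsf c^e$ for some integers $k,e$. Condition $m$ then gives $e\equiv e_m\pmod{3^m}$. So $2e-1$ would be divisible by every power of $3$.

\step{Step 2: The map $u$.}
Recall the partition $P_1,\dots,P_A$ of Section \ref{sec:comp}. Dilate $N$ so that it contains disjoint embedded closed geodesic balls $\overline B(y_a,z_0)$, $a=1,\dots,A$. As $\dim N=3$, the conjugacy class of $\gamma_m$ is represented by a smooth loop avoiding these balls. Choose smooth simple closed curves in the classes $\alpha_m$, lying on distinct parallel tori that approach $\partial\Om$. Let $T_m$ be tubular neighbourhoods of these curves, with disjoint closures forming a locally finite family in $\Om$. On $T_m$ let $u$ be the projection onto the core curve followed by the $m$-th loop. On $P_a\setminus\bigcup_mT_m$ let $u:=y_a$.

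If the tubes are thin enough, then $u\in SBV(\Om;N)$, $\int f(|\nabla u|)<\infty$ and $\mathcal H^2(S_u)<\infty$, and the areas of normal cross-sections $\Delta_m$ of the tubes are summable. By construction $d_N(u^+,u^-)\ge z_0$ on $S_u$. Hence every admissible lifting satisfies
\[
J_g(\varphi)=g_\infty\mathcal H^2(S_u)+\int_{S_\varphi\setminus S_u}g([\varphi])\dd\mathcal H^2 .
\]

\step{Step 3: Conclusion.}
By covering space theory, $u$ has a continuous $\rho$-lifting over $T_m$ if and only if \eqref{eq:system} holds for that $m$. So there is an admissible $\rho_M$-lifting that is constant on each $P_a\setminus\bigcup_mT_m$ in the chosen sheet, continuous on $T_m$ for $m\le M$, and continuous on $T_m\setminus\Delta_m$ for $m>M$. Its energy is at most $g_\infty(\mathcal H^2(S_u)+\sum_{m>M}\mathcal H^2(\Delta_m))$. Therefore $m_{g,j}[u]=g_\infty\mathcal H^2(S_u)$.

A minimizer would have no jumps in the open tubes. By Lemma \ref{lem:structure}(iv) and \eqref{eq:sup} it would be locally Lipschitz there, so its homomorphism would satisfy \eqref{eq:system} for all $m$. This contradicts Step 1.
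\end{proof}

\subsection{Dependence on the Sobolev exponent}

The limits for $p<2$ and $p\ge2$ already differ for $N=\Sone$, by \cite{BMS25,BMS26}. For the other integers we use the obstruction found by Hang and Lin \cite{HL} in the density problem.

\begin{example}\label{ex:RP}
Let $k\ge2$, $N=\R P^k$, and let $\Om$ be a tubular neighbourhood of $\R P^{k+1}$ embedded in $\R^{2k+2}$. Then $H=G=\Z/2\Z$. Let $u$ be the projection onto $\R P^{k+1}$ followed by $[x_0:\dots:x_{k+1}]\mapsto[x_0:\dots:x_k]$, so that $u\in W^{1,s}$ for all $s<k+1$. We claim that
\[
m_{g,k}[u]=0<m_{g,k+1}[u].
\]
The odd map $(x',x_{k+1})\mapsto x'/|x'|$ gives an admissible Sobolev ${\rm id}$-lifting of $u$. By Lemma \ref{lem:sobolev} and uniqueness, ${\rm id}\in\mathcal R_k$, so $m_{g,k}[u]=0$.

On the other hand ${\rm id}\notin\mathcal R_{k+1}$. Otherwise, take a piecewise affine approximation of the embedding of $\R P^{k+1}$. A section over its image would give an odd continuous map $\mathbb S^{k+1}\to\mathbb S^k$, contradicting the Borsuk--Ulam theorem. Suppose now that $m_{g,k+1}[u]=0$, and assume (L), or (P) with $q<k+1$, so that the energy is finite. By Theorem \ref{thm:min}(i) and Lemma \ref{lem:structure}(iv), $u$ would have a Sobolev lifting with trivial $\rho$, contradicting uniqueness.

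In particular, the $\Gamma$-limits on $W^{1,2}$ maps and on smooth maps can differ.
\end{example}

\section{Connections with the relaxed area in $N$}\label{sec:area}

Assume (L) and define
\[
\mathcal A^p(u):=\inf\Big\{\liminf_{k\to\infty}\int_\Om f(|\nabla u_k|)\dx\colon u_k\in W^{1,p}(\Om;N),\ u_k\to u\text{ in }L^1\Big\}.
\]
For $f(t)=\sqrt{1+t^2}$ and $N=\Sone$, the integral is the area of the graph of $u_k$. For general $N$ the formula below applies to the same integrand.

\begin{theorem}[\textbf{Characterization of $\mathcal A^p$}]\label{thm:area}
For every $\Om$, $N$ and $p$, and every $u\in BV(\Om;N)$,
\[
\mathcal A^p(u)=\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)+\min\int_{S_\varphi}d(\varphi^+,\varphi^-)\dd\Hn,
\]
where $\varphi$ ranges over the admissible $\rho$-liftings of $u$ with $\rho\in\mathcal R_j$. The minimum is always attained. For $p\ge n$, the value of $\mathcal A^p(u)$ is unchanged if the $u_k$ are taken in $C^1(\Om;N)$.
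\end{theorem}

\begin{proof}
\textit{Step 1: Upper bound.} By Proposition \ref{prop:L} with $\omega\equiv1$, we have $\mathcal A^p(u)\le\mathcal E_\varphi(\Om)$ for every competitor $\varphi$. By Lemma \ref{lem:structure}(i), applied to a finite frame, $\mathcal A^p(u)<\infty$.

\step{Step 2: Lower bound.}
Let $(u_k)$ realise $\mathcal A^p(u)$, and apply Step 1 of Section \ref{sec:gamma} with $v_k\equiv1$ and any $\var_k\to0^+$. The energies do not depend on $W$. So \eqref{eq:mu} holds, with the same $\mu$ and $\theta$, for the cost $g_h$ associated with $h^2W$, for every $h>0$. For $t<1$ we have
\[
\min\{\psi(t)z,\,2hc_W(t)\}\le g_h(z)\le z,
\]
and $\psi(t)\to1$ as $t\to1$. Hence $g_h(z)$ increases to $z$ for all $z\in[0,\infty]$, and
\[
\mathcal A^p(u)\ge\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)+\int_\Sigma\theta\dd\Hn .
\]
In particular $\theta<\infty$ a.e. For a class $\mathcal C$ of $\sim$, the set $\bigcup_{\iota\in\mathcal C}E_\iota$ has locally finite perimeter, and $\theta=\infty$ a.e.\ on its reduced boundary. So its perimeter vanishes. Since $\tOm$ is connected, there is only one class. Lemma \ref{lem:limit} now gives a competitor $\varphi_c$ with $[\varphi_c]=\theta$, that is, $\mathcal A^p(u)\ge\mathcal E_{\varphi_c}(\Om)$. Together with Step 1, this proves the formula and shows that $\varphi_c$ is a minimizer.

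For $p\ge n$, the maps in Step 1 can be smoothed as in Section \ref{sec:gamma}. Step 2 uses only that $u_k$ has a Sobolev $\rho_k$-lifting with $\rho_k\in\mathcal R_n$, which holds for every $C^1$ map of finite energy.
\end{proof}

\end{document}
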